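\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Ce}[1]{C^{#1}_{\kappa,\mathrm{e}}}
\newcommand{\bpsi}{\overline{\psi}}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\title[Global bifurcation through the pressure equation]{Global bifurcation of waves with critical layers through the pressure equation}
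\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Varholm's global bifurcation theorem for steady periodic gravity waves with real-analytic vorticity and any number of critical layers. Bernoulli's condition is traded for an equivalent equation, which expresses the second derivative of the surface profile through the normal derivative of the pressure. The Fredholm property and the compactness required for analytic continuation can both be read off from this equation. The only elliptic theory we use is that of the Dirichlet problem.
\end{abstract}

\maketitle

\section{Introduction}

We study periodic waves moving at constant speed on a two-dimensional layer of ideal fluid, with gravity as the only restoring force. Units are chosen to make the undisturbed depth and the gravitational acceleration equal to one. In a frame that follows the wave, the fluid fills
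\[
  \Omega_\eta \coloneqq \{(x,y)\in\R^2 : 0<y<1+\eta(x)\},
\]
between the bed $B\coloneqq\{y=0\}$ and the free surface $S_\eta\coloneqq\{y=1+\eta(x)\}$. The relative velocity $U$ is divergence free and tangent to the boundary. Together with the pressure $p$, which vanishes on $S_\eta$, it satisfies
\begin{equation}\label{eq:euler}
  (U\cdot\nabla)U+\nabla(p+y)=0 \qquad\text{in $\Omega_\eta$.}
\end{equation}
Writing $U=(-\psi_y,\psi_x)$ and prescribing a \emph{vorticity distribution} $\gamma$ leads to the problem
\begin{equation}\label{eq:stream}
\begin{aligned}
  \Delta\psi+\gamma(\psi)&=0 &&\text{in $\Omega_\eta$,}\\
  \tfrac12|\nabla\psi|^2+\eta&=Q &&\text{on $S_\eta$,}\\
  \psi&=\mu &&\text{on $S_\eta$,}\\
  \psi&=\Upsilon &&\text{on $B$,}
\end{aligned}
\end{equation}
where $Q$, $\mu$ and $\Upsilon$ are constants. The second line is \emph{Bernoulli's condition}. We allow $\nabla\psi$ to vanish inside the fluid, so there may be stagnation points and critical layers of closed streamlines.

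Varholm \cite{Varholm} proved that, for analytic $\gamma$, the curves of small solutions of \eqref{eq:stream} continue to global curves that either degenerate or close up. Our purpose is to give a simpler proof of this theorem. It rests on two consequences of \eqref{eq:euler}, namely its normal component on the surface and its divergence:
\begin{equation}\label{eq:idea}
  \psi_y^2\eta''+\partial^\perp(p+y)=0\quad\text{on $S_\eta$},
  \qquad
  \Delta p=2\det D^2\psi\quad\text{in $\Omega_\eta$},
\end{equation}
where $\partial^\perp\coloneqq\partial_y-\eta'\partial_x$. If $\eta$ and $\psi$ are of class $C^{2,\beta}$, the second equation puts $p$ in $C^{2,\beta}$ too. In the first equation, the pressure term is then one derivative smoother than $\eta''$. Up to a compact term, we are left with an ordinary differential equation for the surface.

\subsection{Previous work}

Large-amplitude periodic waves with general vorticity were first constructed by Constantin and Strauss \cite{CS}, using a semi-hodograph transform that excludes stagnation. Small waves with a critical layer were found by Wahl\'en \cite{Wahlen}, who flattened the domain by rescaling the vertical coordinate. Multiple critical layers and general vorticities followed in \cite{EEW,KK}. For constant vorticity, Constantin, Strauss and V\u{a}rv\u{a}ruc\u{a} \cite{CSV} obtained global curves by conformal mapping.

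The proof in \cite{Varholm} keeps the flattening of \cite{Wahlen} and verifies the two main hypotheses of analytic bifurcation theory separately. For the Fredholm property, it shows that solutions are analytic up to the boundary, transforms the linearization at each solution into an oblique derivative problem, and follows the index along a homotopy. For compactness, it constructs a semi-hodograph transform near the surface, differentiates the resulting quasilinear problem, and applies oblique Schauder estimates. None of these steps is needed below.

The closest later work is that of Wahl\'en and Weber \cite{WW}. They rewrite the problem as ``identity plus compact'' by means of a conformal map, the logarithm of its derivative, and the Hilbert transform on a strip. This accommodates overhanging waves and non-analytic $\gamma$, which we do not treat. Their branches have fixed conformal mean depth and a different bifurcation parameter, so they are not the curves of \cite{Varholm}. Branches of variable period have recently been constructed by Kozlov \cite{Kozlov}, with the vertical rescaling, and by Kozlov and Motygin \cite{KM}, with harmonic coordinates.

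From \cite{WW} we take the strategy of seeking an equivalent equation with a smoothing remainder. For capillary waves, surface tension supplies such an equation directly \cite{Matioc}. The Poisson equation for the pressure, and the link between the pressure and the curvature of the surface, are standard in the time-dependent theory \cite{CL,SZ}. Our contribution is to use \eqref{eq:idea} as a \emph{replacement} for Bernoulli's condition, in the original coordinates and function spaces. We are not aware of an earlier use of it for this purpose.

\subsection{Plan for this article}

Section~\ref{sec:formulation} sets up the problem and proves that the two formulations are equivalent (Theorem~\ref{thm:equivalence}). In Section~\ref{sec:kernel} we linearize at the trivial solutions, which are the only points where an explicit linearization is needed. Section~\ref{sec:example} gives an example. The main result, Theorem~\ref{thm:main}, is stated and proved in Section~\ref{sec:global}. We rely on the Schauder theory of the Dirichlet problem and on the abstract continuation theorem also used in \cite{Varholm}, but on no result of that paper.

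\section{Formulation}\label{sec:formulation}

The setting is that of \cite{Varholm}. We fix $\lambda\neq0$, a wavenumber $\kappa>0$, and $\beta\in(0,1)$.

\begin{assumption}[Regularity of $\gamma$]\label{ass:gamma}
The function $\gamma\colon\R\to\R$ is real analytic, and $\gamma'$ is bounded.
\end{assumption}

For every $\mu\in\R$, the initial value problem
\[
  \bpsi''+\gamma(\bpsi)=0,\qquad \bpsi(1)=\mu,\quad \bpsi'(1)=\lambda
\]
then has a solution on $[0,1]$, depending analytically on $\mu$. It solves \eqref{eq:stream} with $\eta=0$, $Q=\lambda^2/2$ and $\Upsilon=\bpsi(0)$. We keep these values of $Q$ and $\Upsilon$ throughout, and use $\mu$ as the bifurcation parameter.

Put $\Omega\coloneqq\Omega_0$ and $S\coloneqq S_0$. A function $v$ on $\Omega_\eta$ corresponds to the function $\hat v(x,s)\coloneqq v(x,s(1+\eta(x)))$ on $\Omega$, and the Laplacian corresponds to
\[
  \Delta_\eta\coloneqq\Bigl(\partial_x-\frac{s\eta'}{1+\eta}\partial_s\Bigr)^2+\frac{1}{(1+\eta)^2}\partial_s^2 .
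\]
Let $\Ce{k,\beta}$ denote the H\"older spaces of functions that are even and $2\pi/\kappa$-periodic in $x$. We write $\hat\psi=\bpsi+\hat\varphi$ and take as our unknown the pair $w=(\eta,\hat\varphi)$ in
\[
  X\coloneqq\Ce{2,\beta}(\R)\times\{\hat\varphi\in\Ce{2,\beta}(\overline\Omega):\hat\varphi|_S=\hat\varphi|_B=0\}.
\]
The open set
\[
  \OO\coloneqq\{(w,\mu)\in X\times\R : 1+\eta>0,\ \sgn(\lambda)\hat\psi_s|_S>0\}
\]
is the union of the closed and bounded sets
\[
  \Q_j\coloneqq\{(w,\mu) : \|w\|_X+|\mu|\le j,\ 1+\eta\ge 1/j,\ \sgn(\lambda)\hat\psi_s|_S\ge 1/j\},\qquad j\in\N.
\]
On $\OO$, problem \eqref{eq:stream} is the equation $\F(w,\mu)=0$, where
\begin{equation}\label{eq:F}
  \F_1\coloneqq\frac{1+(\eta')^2}{2(1+\eta)^2}(\hat\psi_s|_S)^2+\eta-\frac{\lambda^2}{2},
  \qquad
  \F_2\coloneqq\Delta_\eta\hat\psi+\gamma(\hat\psi).
\end{equation}
The map $\F\colon\OO\to\Ce{1,\beta}(\R)\times\Ce{\beta}(\overline\Omega)$ is analytic, since H\"older spaces are Banach algebras and $\gamma$ is analytic. It vanishes at the \emph{trivial solutions} $(0,\mu)$. When we work on $\Omega_\eta$, we regard $\F_1$ as the function $\frac12(|\nabla\psi|^2-\lambda^2)+\eta$ on $S_\eta$, and $\F_2$ as $\Delta\psi+\gamma(\psi)$. All integrals are over one period.

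\subsection{The pressure equation}

We first record the linear theory.

\begin{lemma}[Poisson problems]\label{lem:poisson}
Let $\eta\in\Ce{2,\beta}(\R)$ satisfy $1+\eta>0$. Given $f\in\Ce{\beta}(\overline\Omega)$ and $g\in\Ce{2,\beta}(\R)$, the problem
\[
  \Delta_\eta v=f,\qquad v|_S=g,
\]
with either one of the conditions $v|_B=0$ and $v_s|_B=0$, has a unique solution in $\Ce{2,\beta}(\overline\Omega)$. The two solution operators depend analytically on $\eta$. For each $j$, they are uniformly bounded for $\|\eta\|_{C^{2,\beta}}\le j$ and $1+\eta\ge1/j$.
\end{lemma}

\begin{proof}
For a uniformly elliptic operator with $C^\beta$ coefficients and no term of order zero, the Dirichlet problem on a smooth bounded domain is uniquely solvable in $C^{2,\beta}$. The norm of the solution operator is controlled by the ellipticity constant and the $C^\beta$ norms of the coefficients \cite[Theorems 3.7, 6.6 and 6.14]{GT}. This applies to $\Delta_\eta$, as a periodic strip is diffeomorphic to an annulus. Uniqueness makes the solution even in $x$.

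The operator $\Delta_\eta$ is also defined for $|s|\le1$, and commutes with $s\mapsto-s$. By even reflection, the problem with $v_s|_B=0$ is therefore equivalent to the Dirichlet problem on $|s|<1$, with $f$ extended evenly and $v=g$ at $s=\pm1$. Analyticity holds because $\eta\mapsto\Delta_\eta$ and operator inversion are analytic.
\end{proof}

For \emph{any} $(w,\mu)\in\OO$, we may now define $P$ by
\begin{equation}\label{eq:P}
  \Delta P=2\det D^2\psi\quad\text{in $\Omega_\eta$},\qquad P=\eta\quad\text{on $S_\eta$},\qquad P_y=0\quad\text{on $B$}.
\end{equation}
For an actual wave, this is $p+y-1$. Guided by \eqref{eq:idea}, we introduce $\G=(\G_1,\G_2)$ by
\begin{equation}\label{eq:G}
  \G_1\coloneqq a\eta''+R,\qquad \G_2\coloneqq\F_2,
\end{equation}
where
\[
  a\coloneqq\psi_y^2|_{S_\eta},\qquad R\coloneqq\partial^\perp P|_{S_\eta}+\F_1 .
\]
The term $\F_1$ is included because $\partial^\perp P$ alone does not see the value of the Bernoulli constant.

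\begin{lemma}[Gain of one derivative]\label{lem:gain}
The maps $a,R\colon\OO\to\Ce{1,\beta}(\R)$ are analytic, and $a>0$. Both $1/a$ and $R$ are bounded in $\Ce{1,\beta}(\R)$ on each $\Q_j$. In particular, $\G$ is an analytic map from $\OO$ to $Z\coloneqq\Ce{\beta}(\R)\times\Ce{\beta}(\overline\Omega)$.
\end{lemma}

\begin{proof}
After flattening, $\det D^2\psi$ is a polynomial in $s$, $(1+\eta)^{-1}$, and derivatives of $\eta$ and $\hat\psi$ of order at most two. As a map into $\Ce{\beta}(\overline\Omega)$, it is thus analytic on $\OO$ and bounded on $\Q_j$. By Lemma~\ref{lem:poisson}, the same is true of $\hat P$ as a map into $\Ce{2,\beta}(\overline\Omega)$. The claims follow from \eqref{eq:F} and the formulas
\[
  a=\frac{(\hat\psi_s|_S)^2}{(1+\eta)^2},\qquad
  \partial^\perp P|_{S_\eta}=\frac{1+(\eta')^2}{1+\eta}\hat P_s|_S-(\eta')^2. \qedhere
\]
\end{proof}

A single integration by parts relates $\G$ to $\F$. It involves the function
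\[
  q\coloneqq\frac12\bigl(|\nabla\psi|^2-\lambda^2\bigr)+\int_\mu^\psi\gamma(t)\,dt+P\in C^1(\overline{\Omega_\eta}),
\]
which equals $\F_1$ on $S_\eta$.

\begin{theorem}[Equivalence]\label{thm:equivalence}
For every $(w,\mu)\in\OO$ and every periodic $\zeta\in C^1(\overline{\Omega_\eta})$,
\begin{equation}\label{eq:identity}
  \int_{\Omega_\eta}(\nabla q-\F_2\nabla\psi)\cdot\nabla\zeta\,dx\,dy=\int_{S_\eta}(\G_1-\F_1)\zeta\,dx .
\end{equation}
Moreover, $\F$ and $\G$ have the same zeros in $\OO$.
\end{theorem}

\begin{proof}
We have $\nabla q-\F_2\nabla\psi=A+\nabla P$, where
\[
  A\coloneqq\tfrac12\nabla|\nabla\psi|^2-\Delta\psi\,\nabla\psi=(\psi_y\psi_{xy}-\psi_x\psi_{yy},\ \psi_x\psi_{xy}-\psi_y\psi_{xx})
\]
is the acceleration $(U\cdot\nabla)U$. For smooth $\psi$, differentiation gives $\nabla\cdot A=-2\det D^2\psi$. The corresponding formula for integrating $A\cdot\nabla\zeta$ by parts contains only two derivatives of $\psi$, so by approximation it holds for our $\psi$. In this sense $A+\nabla P$ is divergence free, and it remains to find its flux through the boundary.

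On $B$ we have $\psi_x=\psi_{xx}=P_y=0$, so the flux vanishes there. On $S_\eta$, differentiating $\psi(x,1+\eta(x))=\mu$ once and twice yields
\[
  \psi_x=-\eta'\psi_y,\qquad \psi_{xx}+2\eta'\psi_{xy}+(\eta')^2\psi_{yy}=-\eta''\psi_y .
\]
Hence
\[
  A\cdot(-\eta',1)=-\psi_y\bigl(\psi_{xx}+2\eta'\psi_{xy}+(\eta')^2\psi_{yy}\bigr)=\psi_y^2\eta''.
\]
Thus $(A+\nabla P)\cdot(-\eta',1)=\G_1-\F_1$, which proves \eqref{eq:identity}.

Now suppose that $\F_2=\G_2=0$. The choice $\zeta=q$ in \eqref{eq:identity} gives
\[
  \int_{\Omega_\eta}|\nabla q|^2\,dx\,dy+\int_{S_\eta}\F_1^2\,dx=\int_{S_\eta}\G_1\F_1\,dx .
\]
If $\G_1=0$, it follows that $\F_1=0$. If $\F_1=0$, it follows that $\nabla q=0$, and then \eqref{eq:identity} with arbitrary $\zeta$ shows that $\G_1=0$.
\end{proof}

\section{Kernel and transversality}\label{sec:kernel}

For $m\in\N_0$, let $u_m=u_m(s;\mu)$ solve
\[
  u_m''+\bigl(\gamma'(\bpsi)-m^2\kappa^2\bigr)u_m=0,\qquad u_m(0)=0,\quad u_m'(0)=1,
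\]
and define
\[
  d_m(\mu)\coloneqq u_m'(1;\mu)-r(\mu)u_m(1;\mu),\qquad r(\mu)\coloneqq\frac1{\lambda^2}-\frac{\gamma(\mu)}{\lambda}.
\]
We shall bifurcate from a value $\mu^*$ such that, for some $n\in\N$,
\begin{equation}\label{eq:hyp}
  \{m\in\N_0:d_m(\mu^*)=0\}=\{n\}\qquad\text{and}\qquad d_n'(\mu^*)\neq0 .
\end{equation}

\begin{remark}
In \cite{Varholm} the hypotheses are phrased in terms of $l=u_m'(1)/u_m(1)$: the equation $l=r$ should hold for $m=n$ only, and then $l_\mu\neq r_\mu$. This is precisely \eqref{eq:hyp}. Indeed, $u_m(1)$ and $u_m'(1)$ cannot both vanish, so near a zero of $d_m$ we have $u_m(1)\neq0$ and $d_m=u_m(1)(l-r)$.
\end{remark}

Write $\LL(\mu)=(\LL_1,\LL_2)(\mu)\coloneqq D_w\G(0,\mu)$. Following \cite{EEW}, we represent $W=(H,\hat\Phi)\in X$ by the single function
\[
  \Phi\coloneqq\hat\Phi-s\bpsi'H .
\]
Since $\Phi|_S=-\lambda H$, this is an isomorphism of $X$ onto $\{\Phi\in\Ce{2,\beta}(\overline\Omega):\Phi|_B=0\}$. We denote the coefficient of $\cos(m\kappa x)$ in a cosine series by $[\,\cdot\,]_m$.

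\begin{lemma}[Linearization]\label{lem:linear}
We have $\LL_2(\mu)W=(\Delta+\gamma'(\bpsi))\Phi$. If this vanishes, there are constants $c_m$ such that
\begin{equation}\label{eq:modes}
  [\Phi]_m=c_mu_m,\qquad [\LL_1(\mu)W]_m=\lambda\bigl(1+m\kappa\tanh(m\kappa)\bigr)d_m(\mu)\,c_m
\end{equation}
for all $m\in\N_0$.
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:F} at $w=0$, and using $\bpsi''(1)=-\gamma(\mu)$ and $\bpsi'''=-\gamma'(\bpsi)\bpsi'$, we find
\begin{align*}
  D_w\F_1(0,\mu)W&=\lambda\hat\Phi_s|_S+(1-\lambda^2)H=\lambda\bigl(\Phi_s-r(\mu)\Phi\bigr)|_S,\\
  D_w\F_2(0,\mu)W&=(\Delta+\gamma'(\bpsi))\hat\Phi-s\bpsi'H''-2\bpsi''H=(\Delta+\gamma'(\bpsi))\Phi .
\end{align*}
Suppose that the second expression is zero. Then $[\Phi]_m$ solves the differential equation for $u_m$ and vanishes at $s=0$. So $[\Phi]_m=c_mu_m$, and $[D_w\F_1(0,\mu)W]_m=\lambda d_m(\mu)c_m$.

To pass from $\F_1$ to $\G_1$, put $k=m\kappa$ and $\zeta=\cos(kx)\cosh(ky)$. This function is harmonic, with $\zeta_y=0$ on $B$. As $q=\F_1$ on $S_\eta$, Green's formula turns \eqref{eq:identity} into
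\[
  \int_{S_\eta}\G_1\zeta\,dx=\int_{S_\eta}\F_1(\zeta+\partial^\perp\zeta)\,dx-\int_{\Omega_\eta}\F_2\nabla\psi\cdot\nabla\zeta\,dx\,dy .
\]
Take $w=\varepsilon W$, divide by $\varepsilon$, and let $\varepsilon\to0$. Both $\F$ and $\G$ vanish at $w=0$, and $\F_2=o(\varepsilon)$. The limit is therefore
\[
  \cosh(k)\,[\LL_1(\mu)W]_m=(\cosh k+k\sinh k)\,[D_w\F_1(0,\mu)W]_m,
\]
which gives \eqref{eq:modes}.
\end{proof}

Let $W_n(\mu)\in X$ be the element represented by $\Phi=u_n(s;\mu)\cos(n\kappa x)$, and put $W^*\coloneqq W_n(\mu^*)$.

\begin{proposition}[Kernel and transversality]\label{prop:kernel}
If \eqref{eq:hyp} holds, then $W^*$ spans the kernel of $\LL(\mu^*)$, and $\LL'(\mu^*)W^*$ is not in the range of $\LL(\mu^*)$.
\end{proposition}

\begin{proof}
The kernel is read off from \eqref{eq:modes}. The same formula shows that $e\coloneqq(\cos(n\kappa x),0)$ is not in the range, because $\LL_2(\mu^*)W=0$ forces $[\LL_1(\mu^*)W]_n=0$. Finally, it gives
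\[
  \LL(\mu)W_n(\mu)=\lambda\bigl(1+n\kappa\tanh(n\kappa)\bigr)d_n(\mu)\,e
\]
for every $\mu$. Differentiating at $\mu^*$, we see that $\LL'(\mu^*)W^*+\LL(\mu^*)W_n'(\mu^*)$ is a nonzero multiple of $e$.
\end{proof}

\section{An explicit example}\label{sec:example}

The linear distributions $\gamma(t)=\omega_0t$, studied in \cite{EEW}, show that \eqref{eq:hyp} is compatible with any amount of stagnation. Take $\omega_0>0$ and $\kappa^2>\omega_0$. Then $u_m$ does not depend on $\mu$, and $u_m(s)=\sinh(\tau_ms)/\tau_m$ for $m\ge1$, where $\tau_m=(m^2\kappa^2-\omega_0)^{1/2}$. Since $r$ is affine and nonconstant, $d_1$ has a simple zero $\mu^*$, determined by $r(\mu^*)=\tau_1\coth\tau_1$.

No $d_m$ with $m\ge2$ vanishes at $\mu^*$, because $\tau\coth\tau$ is strictly increasing. Neither does $d_0$ when $\kappa$ is large, because $r(\mu^*)\to\infty$ as $\kappa\to\infty$. So \eqref{eq:hyp} holds with $n=1$. The zeros of $\bpsi'$ are $\pi/\sqrt{\omega_0}$ apart, and the trivial flow has as many lines of stagnation points as we wish when $\omega_0$ is large. The critical layers of the nearby waves are described in \cite{EEV}.

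\section{Global bifurcation}\label{sec:global}

We can now state the theorem of \cite[Section 5]{Varholm}, including the existence of the local curve that it extends.

\begin{theorem}[Global bifurcation]\label{thm:main}
Suppose that Assumption~\ref{ass:gamma} and \eqref{eq:hyp} hold. Near $(0,\mu^*)$, the solutions of $\F=0$ with $w\neq0$ form, together with this point, a curve on which $w(t)=tW^*+o(t)$. This local curve has an extension, unique up to reparametrization, to a continuous curve
\[
  \K=\{(w(t),\mu(t)):t\in\R\}\subset\OO
\]
of solutions with the following properties.
\begin{enumerate}[(i)]
\item Near each of its points, $\K$ has an analytic reparametrization.
\item For every $t\in\R$, the solution $w(t)$ is $2\pi/(n\kappa)$-periodic in $x$, and
\begin{gather*}
  \mu(-t)=\mu(t),\qquad \eta(-t)(x)=\eta(t)\Bigl(x+\frac{\pi}{n\kappa}\Bigr),\\
  \hat\varphi(-t)(x,s)=\hat\varphi(t)\Bigl(x+\frac{\pi}{n\kappa},s\Bigr).
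\end{gather*}
\item Either $\K$ is a closed curve, or
\begin{equation}\label{eq:blowup}
  \min\Bigl\{\frac{1}{1+\|w(t)\|_X+|\mu(t)|},\ \min_{\R}\,(1+\eta(t)),\ \min_S|\hat\psi_s(t)|\Bigr\}\to0
\end{equation}
as $t\to\infty$.
\end{enumerate}
\end{theorem}

We use the continuation theorem of Dancer \cite{Dancer} and Buffoni and Toland \cite{BT}, in the version given in \cite[Theorem 6]{CSV}. Its local part is the theorem of Crandall and Rabinowitz \cite{CR}.

\begin{theorem}[Analytic continuation]\label{thm:abstract}
Let $X$ and $Z$ be Banach spaces, let $\OO\subset X\times\R$ be open, and let $\G\colon\OO\to Z$ be real analytic. Assume the following.
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item For all $\mu\in\R$, we have $(0,\mu)\in\OO$ and $\G(0,\mu)=0$.
\item The kernel of $D_w\G(0,\mu^*)$ is spanned by some $W^*\neq0$, and its range has codimension one and does not contain $D_{w\mu}\G(0,\mu^*)W^*$.
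\item At every zero of $\G$, the operator $D_w\G$ is Fredholm of index zero.
\item The set $\OO$ is the union of a sequence of closed and bounded sets $\Q_j$, each of which meets $\G^{-1}(0)$ in a compact set.
\end{enumerate}
Then there is a continuous curve $K(t)=(w(t),\mu(t))$, $t\in\R$, of zeros of $\G$ such that:
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item $K(0)=(0,\mu^*)$, and $w(t)=tW^*+o(t)$ as $t\to0$;
\item for some $\varepsilon>0$, the zeros with $w\neq0$ in a neighborhood of $(0,\mu^*)$ are exactly the points $K(t)$ with $0<|t|<\varepsilon$;
\item the curve has an analytic reparametrization near each of its points;
\item either $K$ is periodic, or for each $j$ we have $K(t)\notin\Q_j$ for all large $|t|$.
\end{enumerate}
A curve with these properties is unique up to reparametrization.
\end{theorem}

We apply this to the map $\G$ in \eqref{eq:G}. Hypotheses (H3) and (H4) both follow from Lemma~\ref{lem:gain}.

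\subsection{Verification of the global Fredholm property}

\begin{proposition}[Fredholm property]\label{prop:fredholm}
The operator $D_w\G(w,\mu)\colon X\to Z$ is Fredholm of index zero at every $(w,\mu)\in\OO$.
\end{proposition}

\begin{proof}
For $W=(H,\hat\Phi)$, we split the derivative as
\[
  D_w\G\,W=
  \begin{pmatrix} a(H''-H)\\ (D_\eta\F_2)H+\Delta_\eta\hat\Phi\end{pmatrix}
  +\begin{pmatrix} aH+\eta''(D_wa)W+(D_wR)W\\ \gamma'(\hat\psi)\hat\Phi\end{pmatrix}.
\]
The first operator is an isomorphism. Its top row determines the periodic function $H$ because $a>0$, and its bottom row then determines $\hat\Phi$ by Lemma~\ref{lem:poisson}. The second operator is compact. Indeed, $H$, $\hat\Phi$, $(D_wa)W$ and $(D_wR)W$ are all bounded in $C^{1,\beta}$ by a multiple of $\|W\|_X$, and $C^{1,\beta}$ embeds compactly in $C^\beta$.
\end{proof}

\subsection{Verification of the compactness property}

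\begin{proposition}[Compactness]\label{prop:compact}
For every $j\in\N$, the set $\Q_j\cap\G^{-1}(0)$ is compact in $X\times\R$.
\end{proposition}

\begin{proof}
The set is closed. On it we have $\eta''=-R/a$, so $\eta$ is bounded in $C^{3,\beta}$ by Lemma~\ref{lem:gain}. Any sequence in the set thus has a subsequence along which $\eta$ converges in $C^{2,\beta}$, $\hat\psi$ converges in $C^1$, and $\mu$ converges. The right-hand side of
\[
  \Delta_\eta\hat\varphi=-\gamma(\hat\psi)-\Delta_\eta\bpsi
\]
then converges in $C^\beta$. The solution operator in Lemma~\ref{lem:poisson} is continuous in $\eta$, so $\hat\varphi$ converges in $C^{2,\beta}$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The map $\G$ is analytic by Lemma~\ref{lem:gain}, and has the same zeros as $\F$ by Theorem~\ref{thm:equivalence}. In particular, (H1) holds. Propositions~\ref{prop:kernel}, \ref{prop:fredholm} and~\ref{prop:compact} give (H2)--(H4), the codimension in (H2) being one because the index is zero. Theorem~\ref{thm:abstract} now provides the local curve, its unique extension $K$, and (i). It also gives (iii), since the minimum in \eqref{eq:blowup} is less than $1/j$ outside $\Q_j$.

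It remains to prove (ii). Condition \eqref{eq:hyp} still holds if $(\kappa,n)$ is replaced by $(n\kappa,1)$, and $W^*$ is unchanged. So we also obtain a curve in the closed subspace $X'\subset X$ of $2\pi/(n\kappa)$-periodic elements. This curve passes through $(0,\mu^*)$ in the direction $W^*$, and by (C2) it traces the same arc as $K$ near that point. It therefore satisfies (C1)--(C4) in $X$. By uniqueness, $K$ lies in $X'\times\R$.

Let $\sigma$ translate $w\in X'$ by $\pi/(n\kappa)$ in $x$, leaving $\mu$ fixed. This is an isometric involution of $X'\times\R$ that preserves the sets $\Q_j$ and the zeros of $\F$, and that sends $W^*$ to $-W^*$. Hence $t\mapsto\sigma K(-t)$ also satisfies (C1)--(C4) in $X'$. By uniqueness, it is a reparametrization of $K$ with the same initial point and direction. We may thus parametrize $\K$ by $K(t)$ for $t\ge0$ and by $\sigma K(-t)$ for $t\le0$. This gives the symmetries in (ii), and does not affect the other conclusions.
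\end{proof}

\end{document}
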